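\documentclass[a4paper,twocolumn,aps,pra,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcounter{thmc}
\newtheorem{proposition}[thmc]{Proposition}
\newtheorem{definition}[thmc]{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\Gen}{\mathcal{G}}

\begin{document}

\title{A tight digital Heisenberg bound for global multiphase estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global digital estimation asks how many bits can be learned about $k$ completely unknown phases from $N$ uses of the unitary that encodes them. The known limit, $\log_2\binom{N+k}{N}$, comes from the Holevo bound. We determine the actual optimum over all adaptive strategies. It equals $kF(N/k)$ up to an error logarithmic in $\min(k,N)$, uniformly in $k$ and $N$, where $F$ is defined by a single-phase problem. The known limit overestimates this optimum by about one bit per phase when $N\gg k\gg1$, and by an unbounded factor when $k\gg N$. We then obtain an exact variational expression for the asymptotic advantage of simultaneous over independent estimation, and prove that it lies between $1.12$ and $1.38$ bits per phase. It is therefore strictly smaller than the value $\log_2e\simeq1.44$ previously inferred from the Holevo bound.
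\end{abstract}
\maketitle

\section{Introduction}
What can be learned about a phase depends on how many times it is imprinted on a probe and on what was known beforehand. \textit{Local} theories start from a good guess of its value, while \textit{global} theories take it to be uniformly distributed \cite{holevo}. The distinction matters when several phases are measured together. A local analysis predicts an advantage that grows with their number \cite{humphreys}, but G\'orecki and Demkowicz-Dobrza\'nski showed that only a constant factor in the squared error survives when all resources are counted \cite{gorecki}.

In \textit{digital} estimation the figure of merit is the mutual information between phases and measurement outcome \cite{dqe,hallwiseman,hall18}. Chesi, Rubboli, Riccardi, Maccone and Macchiavello \cite{chesi} extended this approach to $k$ phases encoded $N$ times. They proved that the information cannot exceed
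\begin{equation}\label{old}
\HB(k,N)=\ln\binom{N+k}{N}.
\end{equation}
(We use nats unless bits are specified.) By subtracting $k$ copies of the same bound for one phase and $N/k$ uses, they arrived at an asymptotic multiphase advantage of one nat, or $\log_2e$ bits, per phase. A difference of two upper bounds, however, does not bound the real advantage in either direction.

Other work has concentrated on a single parameter. Bounds are available in terms of R\'enyi entropies \cite{hall22} and of the Fisher information \cite{lu,fisher}. Lu \textit{et al.} \cite{lu} also reduced the optimal adaptive estimation of one phase to an entropy minimization, which they treated numerically, and noted that the Holevo bound is not tight for it. We know of no evaluation of the optimum for many phases.

Here we give one. The optimal information is $kF(N/k)$ up to a logarithmic error, where $F(E)$ is the information on one phase that can be obtained with $E$ excitations \textit{on average}. The idea that joint estimation relaxes a fixed budget per phase to an average one was used for the squared error in Ref.~\cite{gorecki}. We show that for the mutual information this relaxation is tight in every regime. We also prove $F(E)\le\ln(1+E)+1/3$, where the Holevo bound gives asymptotically $\ln(1+E)+1$. These results locate the multiphase advantage strictly between one bit and $\log_2e$ bits per phase.

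Section~\ref{s2} reduces general strategies to a problem on polynomials. Section~\ref{s3} deals with one phase. Section~\ref{s4} contains the tight multiphase bound and the advantage, and Section~\ref{s5} concludes. The longer proofs are collected in the Appendix. Every decimal figure is the value of a closed expression displayed in the text.

\section{Global digital estimation with arbitrary strategies}\label{s2}
The phases $\phi_1,\dots,\phi_k$ are independent and uniform. With $z_j=e^{i\phi_j}$, they are encoded by
\begin{equation}
U_{\pmb\phi}=|0\rangle\langle0|+\sum_{j=1}^kz_j|j\rangle\langle j|.
\end{equation}
A \textit{strategy} calls $U_{\pmb\phi}$ at most $N$ times, and may use ancillas, intermediate operations, measurements and feed-forward. We denote by $I_k(N)$ the supremum over strategies of the mutual information between $\pmb\phi$ and the outcome.

Unless a measure is displayed, integrals refer to the uniform probability measure on the phases, and $\|f\|^2=\int|f|^2$. Put
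\begin{equation}
\begin{aligned}
\Ent(\rho)&=\int\rho\ln\rho-\Big(\int\rho\Big)\ln\int\rho,\\
S(f)&=\Ent(|f|^2).
\end{aligned}
\end{equation}
We need three standard facts.
\begin{itemize}
\item $\Ent$ is convex and homogeneous of degree one, hence \textit{subadditive}.
\item $\Ent$ \textit{tensorizes}: $\Ent(\rho)\le\sum_j\int\Ent_j(\rho)$, where $\Ent_j$ acts on the $j$th variable only \cite{blm}.
\item A normalized $f=\sum_na_nz^n$ obeys the \textit{number-phase relation} $S(f)\le-\sum_n|a_n|^2\ln|a_n|^2$ \cite{bbm}.
\end{itemize}
The next statement was proved for $k=1$ in Ref.~\cite{lu}, and the argument carries over.

\begin{proposition}\label{reduction}
$I_k(N)$ is the maximum of $S(f)$ over normalized polynomials $f(z_1,\dots,z_k)$ of total degree at most $N$.
\end{proposition}
\begin{proof}
Purify all operations and defer all measurements. The final state is then a vector-valued polynomial of degree at most $N$. The mutual information is a supremum over finite coarse-grainings, so we may assume finitely many outcomes $m$. Each $p(m|\pmb\phi)$ is a positive semidefinite form in the monomials, and thus a finite sum $\sum_l|f_{ml}|^2$ with $\deg f_{ml}\le N$ and $\sum_{m,l}\|f_{ml}\|^2=1$. The information is $\sum_m\Ent\,p(m|\cdot)\le\sum_{m,l}S(f_{ml})$, which is at most the stated maximum.

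Conversely, use the coefficients of $f$ as the amplitudes of a symmetric $N$-qudit probe in the occupation-number basis, and measure with Holevo's covariant POVM, as in Ref.~\cite{chesi}. The estimator $\tilde{\pmb\phi}$ has conditional density $|f(e^{i(\pmb\phi-\tilde{\pmb\phi})})|^2$ and a uniform marginal. The information is therefore $S(f)$.
\end{proof}

Note that $S$ is additive on products of normalized polynomials in disjoint sets of variables.

\section{Single-phase estimation}\label{s3}
\subsection{Theory}
For $f=\sum_{n\ge0}a_nz^n$, let $\nu(f)=\sum_nn|a_n|^2$ be the mean number of excitations.
\begin{definition}\label{defF}
For $E\ge0$, $F(E)$ is the supremum of $\sum_iS(f_i)$ over finite families of polynomials in one variable, of any degree, with $\sum_i\|f_i\|^2=1$ and $\sum_i\nu(f_i)\le E$.
\end{definition}
A family describes a random choice among probes, so $F$ is concave and nondecreasing. The number-phase relation yields the usual entropic Heisenberg limit \cite{hbzw,hall18}
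\begin{equation}\label{thermal}
F(E)\le G(E)\equiv\ln(1+E)+E\ln(1+1/E).
\end{equation}
Our improvement rests on the following inequality, where $H_n=\sum_{j=1}^n1/j$ and $H_0=0$.

\begin{proposition}\label{key}
Every normalized polynomial $f=\sum_na_nz^n$ satisfies
\begin{equation}\label{keyeq}
S(f)\le\sum_nH_n|a_n|^2-\frac34\,[1-W(f)],
\end{equation}
where
\begin{equation}
W(f)=\sum_n\frac1{n+1}\Big|\sum_{m=0}^na_ma_{n-m}\Big|^2\le1 .
\end{equation}
\end{proposition}
Appendix~\ref{appA} contains the proof. The bound $W\le1$ is Carleman's inequality and follows from Cauchy--Schwarz. Without its last term, Eq.~(\ref{keyeq}) is the derivative at $p=2$ of the contractive inequality between Dirichlet and Hardy spaces of Llinares \cite{llinares}, which builds on Ref.~\cite{kulikov}. That weaker form would not suffice to separate the multiphase advantage from $\log_2e$.

\subsection{Results}
\begin{proposition}\label{Fbounds}
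For every $E\ge0$,
\begin{equation}\label{Feq}
\ln(1+E)\le F(E)\le\min\Big\{E,\ \ln(1+E)+\frac13\Big\}.
\end{equation}
\end{proposition}
This is proved in Appendix~\ref{appB}. The new part is the constant $1/3$. The lower bound is the value for a coherent phase state, and $F(E)\le E$ also follows from Weissler's hypercontractive inequality \cite{weissler}.

The Heisenberg scaling comes with different additive constants for an average and for a fixed budget.
\begin{proposition}\label{constants}
The limits
\begin{equation}
\begin{aligned}
c_{\rm av}&=\lim_{E\to\infty}[F(E)-\ln E],\\
c_{\rm fix}&=\lim_{N\to\infty}[I_1(N)-\ln(N+1)]
\end{aligned}
\end{equation}
exist and equal the infima of the expressions in brackets. Moreover,
\begin{equation}
0.252<c_{\rm av}\le\tfrac13,\quad-0.619<c_{\rm fix}<-0.526 .
\end{equation}
\end{proposition}
We prove this in Appendix~\ref{appC}. For comparison, the Holevo bound gives $c_{\rm av}\le1$ and $c_{\rm fix}\le0$.

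\section{Tight digital bound on multiphase estimation}\label{s4}
\subsection{Optimal performance}
We can now state the main result.
\begin{proposition}\label{main}
There is an absolute constant $C$ such that, for all $k,N\ge1$ and with $\mu=\min(k,N)$,
\begin{equation}\label{maineq}
0\le kF(N/k)-I_k(N)\le C\ln(1+\mu).
\end{equation}
In particular,
\begin{equation}\label{explicit}
I_k(N)\le\min\Big\{N,\ k\ln\Big(1+\frac Nk\Big)+\frac k3\Big\}.
\end{equation}
\end{proposition}
\begin{proof}[Proof of the upper bound on $I_k(N)$]
Let $\Lambda+\lambda x$ be a supporting line of $F$ at $x=N/k$, so that $\lambda\ge0$. Every polynomial $g$ in one variable obeys $S(g)\le\Lambda\|g\|^2+\lambda\nu(g)$. Take a normalized $f=\sum_{\mathbf n}a_{\mathbf n}z^{\mathbf n}$ of total degree at most $N$, and apply this inequality in each variable with the others fixed. Tensorization gives
\begin{equation}\label{tensor}
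S(f)\le k\Lambda+\lambda\sum_{\mathbf n}|a_{\mathbf n}|^2\sum_jn_j\le k\Lambda+\lambda N .
\end{equation}
The right-hand side is $kF(N/k)$. Equation~(\ref{explicit}) then follows from Proposition~\ref{Fbounds}.
\end{proof}
The probes that attain the bound are constructed in Appendix~\ref{appD}. They are obtained by projecting products of optimal single-phase probes onto a fixed total number of excitations.

To compare with Eq.~(\ref{old}), put $E=N/k$. The standard estimates of binomial coefficients \cite{cover} give
\begin{equation}
kG(E)-\tfrac12\ln(8\mu)\le\HB(k,N)\le kG(E).
\end{equation}
For $E\ge1$ we have $G-F\ge\ln2-1/3$. For $E\le1$, concavity of $G$ gives $G-F\ge(2\ln2-1)E$. Hence
\begin{equation}
\HB(k,N)-kF(N/k)\ge0.35\mu-\tfrac12\ln(8\mu),
\end{equation}
which is positive for all $k,N\ge6$. The three regimes considered in Ref.~\cite{chesi} change as follows.

For $N\gg k\gg1$, the optimal information per phase is $\ln(N/k)+c_{\rm av}+o(1)$. Equation~(\ref{old}) exceeds it by $1-c_{\rm av}$, which is between $0.96$ and $1.08$ bits.

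For $N=k\to\infty$, the information per phase tends to $F(1)$. This lies between $1$ and $1.45$ bits, whereas Eq.~(\ref{old}) allows $2$ bits.

For $k\gg N$, Eqs.~(\ref{Feq}) and (\ref{maineq}) give
\begin{equation}
N-\frac{N^2}{2k}-C\ln(1+N)\le I_k(N)\le N .
\end{equation}
Each use of the unitary thus yields asymptotically one nat. By contrast, $\HB(k,N)/N$ grows like $\ln(k/N)$.

\subsection{Advantage over independent estimation}
Estimating each phase separately, in the best possible way and with $E$ uses, yields $kI_1(E)$. We compare this with the optimal joint strategy for the same total number of uses.
\begin{proposition}\label{advantage}
As the integers $k$ and $E$ tend to infinity at any relative rate,
\begin{equation}
\frac{I_k(kE)-kI_1(E)}k\longrightarrow\Delta=c_{\rm av}-c_{\rm fix}.
\end{equation}
In bits, the advantage per phase satisfies
\begin{equation}
1.12<\Delta/\ln2<1.38<\log_2e .
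\end{equation}
\end{proposition}
\begin{proof}
By Proposition~\ref{main}, the ratio differs from $F(E)-I_1(E)$ by at most $C\ln(1+k)/k$. Proposition~\ref{constants} gives the limit, together with $0.778<\Delta<0.953$.
\end{proof}
The conclusion of Ref.~\cite{chesi} that the advantage is a constant is thus confirmed, but the constant is different. The Holevo bound overestimates joint estimation by more than it overestimates independent estimation.

\section{Conclusions}\label{s5}
We determined the information that arbitrary strategies can extract about $k$ uniformly distributed phases, up to an error of order $\ln(1+\min(k,N))$. The result replaces the bound of Ref.~\cite{chesi} with an asymptotically attainable one. It also shows that the asymptotic multiphase advantage is more than one bit per phase and less than $\log_2e$.

We have not found closed forms for $F$, $c_{\rm av}$ and $c_{\rm fix}$, and we have not evaluated the constant $C$. Our results concern noiseless encoding and the uniform prior of global estimation. The assumption on the prior cannot be dropped: a single phase restricted to $N+1$ equally spaced values can be identified with certainty, which saturates Eq.~(\ref{old}).

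\section{Appendix}

\subsection{The single-phase entropy inequality}\label{appA}
We prove Proposition~\ref{key} by replacing the phase with Gaussian variables, bounding the Gaussian entropy, and evaluating that bound. Write $\Phi(\zeta)=|\zeta|^2\ln|\zeta|^2$. Let $\xi_1,\xi_2,\dots$ be independent circular complex Gaussians with $\Ex|\xi_j|^2=1$.

\subsubsection{Gaussian replacement}
Define polynomials $h_n$ by
\begin{equation}
\mathcal H(t)=\exp\Big(\sum_{j\ge1}x_jt^j\Big)=\sum_{n\ge0}h_n(x)t^n,
\end{equation}
and let $\tilde f(\xi)=\sum_na_nh_n(x)$ with $x_j=\xi_j/\sqrt j$. These random $h_n$ are the coefficients of the holomorphic multiplicative chaos \cite{nps}. We claim that
\begin{equation}\label{comparison}
\int\Phi(f)\le\Ex\,\Phi(\tilde f).
\end{equation}
We only use that $\Psi=\partial\bar\partial\Phi=\ln|\zeta|^2+2$ is subharmonic, a property exploited for linear forms in Ref.~\cite{bc}. Convolution with a compactly supported mollifier preserves this property. We may therefore take $\Phi$ smooth, with polynomially bounded derivatives, and remove the mollifier at the end.

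For a polynomial $g=\sum_nc_nz^n$, put $L_jg=\sum_{n\ge j}c_nz^{n-j}$. Let $P(w,z)$ be the Poisson kernel of the unit disk and $dA$ the normalized area measure. For $|z|=1$ we have the local Dirichlet formula \cite{rs}
\begin{equation}
\int_{|w|<1}|g'(w)|^2P(w,z)\,dA=\sum_{j\ge1}|L_jg(z)|^2 .
\end{equation}
Indeed, both sides expand to $\sum_{n,m}\min(n,m)c_n\bar c_mz^{n-m}$. Subharmonicity gives $\Psi(g(w))\le\int P(w,\cdot)\Psi(g)$. Together with Green's formula, this yields
\begin{equation}\label{green}
\begin{aligned}
\Real\int\partial\Phi(g)\,zg'&=\int_{|w|<1}\Psi(g)|g'|^2\,dA\\
&\le\sum_j\int\Psi(g)|L_jg|^2 .
\end{aligned}
\end{equation}

For $0\le r\le1$, let $x_j=\xi_j\sqrt{(1-r^{2j})/j}$ and
\begin{equation}
g(z)=\big(e^{\sum_jx_jL_j}f\big)(rz).
\end{equation}
At $r=1$ this is $f$. Since $L_j=L_1^j$, at $r=0$ it is the constant $\tilde f(\xi)$. Moreover $\partial g/\partial x_j=r^{-j}L_jg$. Differentiating a Gaussian average with respect to the variance of $x_j$ inserts $\partial_{x_j}\bar\partial_{x_j}$, so
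\begin{multline}
\frac r2\frac d{dr}\Ex\int\Phi(g)=\Ex\,\Real\int\partial\Phi(g)\,zg'\\
-\Ex\sum_j\int\Psi(g)|L_jg|^2 .
\end{multline}
This is nonpositive by Eq.~(\ref{green}), which proves Eq.~(\ref{comparison}).

\subsubsection{A bound on the Gaussian entropy}
In this step $g(w)$ is a polynomial in finitely many variables, and norms and inner products refer to the standard complex Gaussian measure. Let $\Num=\sum_jw_j\partial_j=\sum_j\partial_j^\dagger\partial_j$ be the number operator, and put
\begin{equation}
\Gamma(w)=g(w/\sqrt2)^2,\qquad R(g)=\|\Gamma\|^2 .
\end{equation}
We show that, for $\|g\|=1$,
\begin{equation}\label{wehrl}
\Ex\,\Phi(g(\xi))\le\langle g,\Num g\rangle-1+R(g).
\end{equation}
Without the term $R-1$, this is Lieb's bound on the Wehrl entropy \cite{lieb,carlen}. A different remainder was obtained in Ref.~\cite{fnt}.

For a polynomial $K(w,w')$, the function $K(w/\sqrt2,w/\sqrt2)$ is the average of $K(\frac{w+v}{\sqrt2},\frac{w-v}{\sqrt2})$ over a standard Gaussian $v$. Its norm is therefore at most $\|K\|$. Taking $K=g\otimes g$ gives $R(g)\le\|g\|^4$. Taking $K=(g\otimes\eta+\eta\otimes g)/2$, with $\|g\|=1$ and $\eta\perp g$, gives
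\begin{equation}\label{contraction}
2\|(g\eta)(\cdot/\sqrt2)\|^2\le\|\eta\|^2 .
\end{equation}

Consider the functional
\begin{equation}
B(g)=\langle g,\Num g\rangle-\|g\|^2+\Phi(\|g\|)+\frac{R(g)}{\|g\|^2},
\end{equation}
which equals $\Phi(c)$ on a constant $c$. For $g_r(w)=g(rw+\sqrt{1-r^2}\,\xi)$, the same Gaussian differentiation gives
\begin{equation}
-\frac r2\frac d{dr}\Ex B(g_r)=\Ex\,\Gen B(g_r).
\end{equation}
Here, with $s$ complex, $\tau$ real and derivatives taken at zero,
\begin{multline}
\Gen B(g)=\sum_j\partial_s\bar\partial_sB(g+s\partial_jg)\\
-\tfrac12\partial_\tau B(g+\tau\Num g).
\end{multline}
The differentiation is legitimate for $0<r<1$. The top-degree part of $g_r$ does not depend on $\xi$, so $\|g_r\|$ stays away from zero and all derivatives grow polynomially in $\xi$.

We have $\Gen\|g\|^2=0$. Consequently $\Gen B$ is homogeneous of degree two, and it suffices to find its sign at $\|g\|=1$. Put $b_j=\langle g,\partial_jg\rangle$ and $\eta_j=\partial_jg-b_jg$. Then
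\begin{equation}
\begin{aligned}
\Gen\langle g,\Num g\rangle&=-\langle g,\Num g\rangle,\\
\Gen\,\Phi(\|g\|)&=\sum_j|b_j|^2,
\end{aligned}
\end{equation}
and these two terms add up to $-\sum_j\|\eta_j\|^2$.

The variations $\partial_jg$ and $\Num g$ change $\Gamma$ to first order by $\sqrt2\,\partial_j\Gamma$ and $\Num\Gamma$. Hence $\Gen R=\sum_j\|\partial_j\Gamma\|^2$, and the quotient rule gives
\begin{equation}
\begin{aligned}
\Gen\frac{R}{\|g\|^2}&=\sum_j\|\partial_j\Gamma-\sqrt2\,b_j\Gamma\|^2\\
&=2\sum_j\|(g\eta_j)(\cdot/\sqrt2)\|^2\le\sum_j\|\eta_j\|^2,
\end{aligned}
\end{equation}
by Eq.~(\ref{contraction}). Thus $\Gen B\le0$, and $\Ex B(g_r)$ is nondecreasing in $r$. It equals $B(g)$ at $r=1$, and it tends to $\Ex\,\Phi(g(\xi))$ as $r\to0$ by dominated convergence. This proves Eq.~(\ref{wehrl}).

\subsubsection{Evaluation}
If $x_j=\xi_j\sqrt{\theta/j}$, Gaussian integration gives the identity of formal power series
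\begin{equation}\label{cauchy}
\Ex\prod_i\mathcal H(s_i)\prod_l\overline{\mathcal H(t_l)}=\prod_{i,l}(1-s_i\bar t_l)^{-\theta}.
\end{equation}
With one factor of each kind we get
\begin{equation}
\Ex|\tilde f(\sqrt\theta\,\xi)|^2=\sum_n\binom{n+\theta-1}{n}|a_n|^2 .
\end{equation}
The value and the derivative at $\theta=1$ show that $\|\tilde f\|=1$ and $\langle\tilde f,\Num\tilde f\rangle=\sum_nH_n|a_n|^2$.

With two factors of each kind and $\theta=1/2$ we get
\begin{equation}
R(\tilde f)=\sum_n\langle v^{(n)},T^{(n)}v^{(n)}\rangle,\quad v^{(n)}_m=a_ma_{n-m},
\end{equation}
where $T^{(n)}_{ml}=\Ex[h_mh_{n-m}\bar h_l\bar h_{n-l}]$ is a real symmetric matrix of size $n+1$.

Let $\beta_1,\beta_2$ be independent arcsine variables on $[0,1]$. They have variance $1/8$ and satisfy
\[
\Ex\,\frac1{1-s[1+\beta_i(t-1)]}=\frac1{\sqrt{(1-st)(1-s)}} .
\]
Equation~(\ref{cauchy}) therefore implies
\begin{multline}
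\sum_lT^{(n)}_{ml}t^l\\
=\Ex\big\{[1+\beta_1(t-1)]^m[1+\beta_2(t-1)]^{n-m}\big\}.
\end{multline}
Compare the coefficients of $(t-1)^j$. We find that $\sum_lT^{(n)}_{ml}\binom lj$ is a polynomial in $m$ of degree at most $j$, in which $m^j$ has coefficient $\Ex(\beta_1-\beta_2)^j/j!$. So $T^{(n)}$ is triangular in the basis $\binom mj$, $0\le j\le n$, with eigenvalues $\Ex(\beta_1-\beta_2)^j$.

The constant vector has eigenvalue $1$, and the eigenvalue for $j=1$ is zero. The others are at most $\Ex(\beta_1-\beta_2)^2=1/4$. Since $\sum_n\|v^{(n)}\|^2=1$, we obtain
\begin{equation}
R(\tilde f)\le\tfrac14+\tfrac34W(f).
\end{equation}
Combining this with Eqs.~(\ref{comparison}) and (\ref{wehrl}) proves Proposition~\ref{key}.

\subsection{Bounds for an average budget}\label{appB}
Here we prove Proposition~\ref{Fbounds} and the estimate behind the lower bound on $c_{\rm av}$.

\subsubsection{Upper bounds}
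Both upper bounds in Eq.~(\ref{Feq}) are concave and increasing, so it is enough to consider one normalized $f$. The bound $S(f)\le\nu(f)$ follows from Eq.~(\ref{keyeq}) and $H_n\le n$.

For the other bound, draw $n$ with probability $|a_n|^2$, and then draw $X>0$ with density $x^ne^{-x}/n!$. With $\gamma$ the Euler constant,
\begin{equation}
\Ex X=1+\nu(f),\quad\gamma+\Ex\ln X=\sum_nH_n|a_n|^2 .
\end{equation}
Let $X'$ be an independent copy of $X$, and put
\begin{equation}
Y=\alpha+\tfrac12|\ln(X/X')|,\qquad\alpha=0.54 .
\end{equation}
We first show that $W(f)\le\Ex Y$.

Fix $n$, and let $y_m$ be the mean of $Y$ given that the two integers drawn are $m$ and $n-m$. Under this condition, $u=X/(X+X')$ has density $(n+1)\binom nmu^m(1-u)^{n-m}$. The average of these densities over $m$ is uniform. Since $Y=\alpha+\artanh|2u-1|$, Jensen's inequality gives
\begin{equation}\label{Jint}
\frac1{n+1}\sum_{m=0}^n\frac1{y_m}\le\int_0^1\frac{dx}{\alpha+\artanh x}.
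\end{equation}
Comparing Taylor coefficients shows that $\artanh x\ge3x/(3-x^2)$. Let $p\simeq6.0513$ and $-q\simeq-0.4958$ be the roots of $\alpha(3-x^2)+3x$. By partial fractions, the integral in Eq.~(\ref{Jint}) is at most
\begin{multline}
\frac1\alpha-\frac3{\alpha^2(p+q)}\Big[p\ln\frac p{p-1}-q\ln\frac{1+q}q\Big]\\
=0.994\ldots<1 .
\end{multline}
Cauchy--Schwarz now gives
\[
\frac1{n+1}\Big|\sum_ma_ma_{n-m}\Big|^2\le\sum_my_m|a_ma_{n-m}|^2,
\]
and summing over $n$ yields $W(f)\le\Ex Y$.

Let $Q$ be the quantile function of $X$. Then $\Ex|\ln(X/X')|=2\int_0^1(2u-1)\ln Q(u)\,du$. With the probability density $w(u)=1+\frac34(2u-1)$, Eq.~(\ref{keyeq}) implies
\begin{equation}
S(f)\le\gamma-\tfrac34(1-\alpha)+\int_0^1w\ln Q\,du .
\end{equation}
By Jensen's inequality, $\int_0^1w\ln(Q/w)\,du\le\ln\Ex X$. Also
\[
\int_0^1w\ln w\,du=\frac{49}{48}\ln\frac74+\frac{\ln4}{48}-\frac12<0.1002 .
\]
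Hence $S(f)-\ln[1+\nu(f)]<0.5773-0.345+0.1002<1/3$.

\subsubsection{Lower bounds}
For a normalized polynomial $g$ and $0\le r<1$, set
\begin{equation}
f(z)=\frac{\sqrt{1-r^2}}{1-rz}\,g(w),\qquad w=\frac{z-r}{1-rz}.
\end{equation}
The normalized Taylor truncations of $f$ converge uniformly on the circle and have no larger $\nu$. They show that $F(\nu(f))\ge S(f)$. Changing variable to $w$ gives $\|f\|=1$ and
\begin{equation}
\begin{aligned}
S(f)&=\int|g|^2\ln|(1+rw)g|^2-\ln(1-r^2),\\
\nu(f)&=\frac{\langle g,(w+r)[(1+rw)g]'\rangle}{1-r^2}.
\end{aligned}
\end{equation}
For $g=1$ we have $\nu=r^2/(1-r^2)$ and $S=\ln(1+\nu)$. This completes the proof of Proposition~\ref{Fbounds}.

Now take $g=\sqrt{16/33}\,(1+w/2)^2$ and let $r\to1$. The expansion $\ln[(1+w)(1+w/2)^2]=2w-\frac34w^2+\dots$ shows that the integral tends to $\frac{74}{33}-\ln\frac{33}{16}$. Moreover $(1-r^2)\nu\to\frac{117}{33}$. Thus
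\begin{equation}\label{cavlow}
S(f)-\ln\nu(f)\to\frac{74}{33}-\ln\frac{117}{16}=0.2528\ldots
\end{equation}

\subsection{The asymptotic constants}\label{appC}
Here we prove Proposition~\ref{constants}.

\subsubsection{Existence}
Given an integer $m\ge1$, write $f(z)=\sum_{j=0}^{m-1}z^jf_j(z^m)$ and put $\sigma=\sum_j|f_j|^2$. Then $|f(z)|^2\le m\sigma(z^m)$, and the average of $|f|^2$ over rotations by $m$th roots of unity is $\sigma(z^m)$. For normalized $f$ it follows that
\begin{equation}
S(f)\le\ln m+\Ent(\sigma)\le\ln m+\sum_jS(f_j).
\end{equation}
We have $\sum_j\nu(f_j)\le\nu(f)/m$ and $\deg f_j\le\lfloor\deg f/m\rfloor$. Therefore
\begin{equation}
\begin{aligned}
F(mE)&\le F(E)+\ln m,\\
I_1(mN+m-1)&\le I_1(N)+\ln m .
\end{aligned}
\end{equation}
Since $F$ and $I_1$ are nondecreasing, the upper limit of each bracket in Proposition~\ref{constants} is at most any of its values. So the limits exist and equal the infima. The bounds on $c_{\rm av}$ follow from Eqs.~(\ref{Feq}) and (\ref{cavlow}).

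\subsubsection{Upper bound for a fixed budget}
We compute $I_1(3)$. By the Fej\'er--Riesz theorem, it is the maximum of $\Ent$ over nonnegative trigonometric polynomials $\rho$ of mean one and degree at most three. By convexity, the maximum is attained at an extreme point.

Suppose that $\rho$ has fewer than six zeros on the circle, counted with multiplicity. Then $\rho=|g|^2\sigma$ with $\deg g\le2$ and $\sigma>0$. Choose a real trigonometric polynomial $\tau\ne0$ of degree at most one with $\int|g|^2\tau=0$. Both $\rho\pm\epsilon|g|^2\tau$ are admissible for small $\epsilon$, so $\rho$ is not extreme.

We may thus assume that $f$ has three zeros on the circle. Up to a rotation and a factor, $f=1+az+\bar az^2+z^3$ with $|a|\le3$. As $f$ has no zeros inside the disk, expanding $f\ln f$ to third order gives
\begin{equation}
\begin{aligned}
\int|f|^2\ln|f|^2&=2\Real\langle f,f\ln f\rangle\\
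&=2+6|a|^2+\tfrac23\Real a^3 .
\end{aligned}
\end{equation}
The best choice is $a=t\in[0,3]$, and every such value is admissible. Hence
\begin{equation}
I_1(3)=\max_{0\le t\le3}\Big[\frac{1+3t^2+t^3/3}{1+t^2}-\ln(2+2t^2)\Big].
\end{equation}
For $t>0$ the derivative has the sign of $t^3-6t^2+3t+6$, whose only root in the interval is $t=1.545\ldots$. This gives $I_1(3)=0.8593\ldots$ and $c_{\rm fix}\le I_1(3)-\ln4<-0.526$.

\subsubsection{Lower bound for a fixed budget}
Take amplitudes $a_n\propto\psi(n/N)$, $0\le n\le N$, where
\begin{equation}
\psi(t)=\sin(\omega t+\theta),\quad\omega=\frac{3\pi}4,\quad\theta=\frac\pi8 .
\end{equation}
Put $\kappa=\omega+\sin\omega$ and $b=\omega\cot\theta$, so that $\int_0^1\psi^2dt=\kappa/(2\omega)$. Direct integration gives
\begin{equation}
\begin{aligned}
\rho(x)&\equiv\frac{2\omega}\kappa\Big|\int_0^1\psi(t)e^{-ixt}dt\Big|^2\\
&=\frac{2\omega\sin^2\theta}\kappa\,\frac{x^2+b^2}{(x^2-\omega^2)^2}\,|1-\Theta(x)|^2,
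\end{aligned}
\end{equation}
with $\Theta(x)=e^{-ix}(ix-b)/(ix+b)$.

The rescaled densities $|f(e^{-ix/N})|^2/N$ converge pointwise to $\rho$. By summation by parts, they are uniformly $O((1+|x|)^{-2})$ on $|x|\le\pi N$. Dominated convergence yields
\begin{equation}
c_{\rm fix}\ge J\equiv\int_{\mathbb R}\rho\ln\rho\,\frac{dx}{2\pi}.
\end{equation}

The autocorrelation $A(t)=\int\rho(x)e^{-ixt}dx/2\pi$ vanishes for $t\ge1$. On $[0,1]$ it is
\begin{equation}\label{auto}
A(t)=\frac{\omega(1-t)\cos\omega t+\sin[\omega(1-t)]}\kappa .
\end{equation}
Each power $\Theta^j$ with $j\ge1$ is the Fourier transform of a finite measure on $[1,\infty)$, so $\int\rho\,\Theta^jdx=0$. Hence $\int\rho\ln|1-r\Theta|^2dx=0$ for $0<r<1$. This persists at $r=1$, because $|1-r\Theta|^2/r$ decreases to $|1-\Theta|^2$.

For the remaining factors of $\rho$ we use
\[
\ln(x^2+b^2)=2\int_0^\infty\frac{e^{-t}-e^{-bt}\cos xt}{t}\,dt,
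\]
and the same formula with $x\pm\omega$ in place of $x$, letting its parameter $b$ decrease to zero after averaging over $x$. We obtain
\begin{equation}
J=\ln\frac{2\omega\sin^2\theta}\kappa+2\gamma+2J_1+2J_2,
\end{equation}
where
\begin{align}
J_1&=\int_0^1\frac{2A(t)\cos\omega t-2}t\,dt\nonumber\\
&=-\operatorname{Cin}(2\omega)-\frac{\omega+\frac12\sin2\omega+\operatorname{Si}(2\omega)\cos\omega}\kappa,\\
J_2&=\int_0^1\frac{1-A(t)e^{-bt}}t\,dt\nonumber\\
&=\gamma+\ln\frac\omega{\sin\theta}+\frac{\frac12\sin\omega+\theta\cos\omega}\kappa+\epsilon .
\end{align}
Here $\operatorname{Si}(x)=\int_0^x\sin t\,dt/t$ and $\operatorname{Cin}(x)=\int_0^x(1-\cos t)\,dt/t$. The term $\epsilon$ arises from extending the expression (\ref{auto}) to $t>1$, where its modulus is at most $2\omega(t-1)/\kappa$. Thus $|\epsilon|\le2\omega e^{-b}/(\kappa b^2)<2\times10^{-4}$.

With $\operatorname{Si}(3\pi/2)\simeq1.60837$ and $\operatorname{Cin}(3\pi/2)\simeq2.32582$, we find $J_1\simeq-2.56050$ and $J_2-\epsilon\simeq2.41958$. Therefore $J-2\epsilon\simeq-0.6178$, and $c_{\rm fix}>-0.619$.

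\subsection{Attainability of the multiphase bound}\label{appD}
We prove the right-hand inequality in Eq.~(\ref{maineq}). Put $E=N/k$. Below, $c$ and $C$ denote positive absolute constants that may change from line to line.

The gap $kF(E)-I_k(N)$ is always at most $2\mu$. For $N\le k$ this follows from $F(E)\le E$. For $N>k$ it follows from Eq.~(\ref{Feq}) and
\[
I_k(N)\ge kI_1(\lfloor E\rfloor)\ge k[\ln(\lfloor E\rfloor+1)+c_{\rm fix}].
\]
We may therefore assume that $\mu$ exceeds a large absolute constant.

\subsubsection{Optimal single-phase probes}
Let $F_d$ be defined as $F$, but with polynomials of degree at most $d$. These concave functions increase to $F$, locally uniformly by Dini's theorem. Fix $d$ such that $F-F_d\le1/(100k)$ on $[0,3+3E]$, and let $\Lambda+\lambda x$ be a supporting line of $F_d$ at $E$.

Since $\Lambda\ge0$ and $F_d(E)\le E$, we have $\lambda\le1$. Equation~(\ref{Feq}) gives
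\begin{equation}\label{slope}
\begin{aligned}
\lambda(1+E)&\ge F_d(2E+1)-F_d(E)>1/3,\\
\Lambda&\ge F_d(1/\lambda)-1\ge\ln(1+1/\lambda)-2 .
\end{aligned}
\end{equation}
All polynomials of degree at most $d$ satisfy
\begin{equation}\label{support}
S(f)\le\Lambda\|f\|^2+\lambda\nu(f).
\end{equation}
Call a normalized $f$ \textit{optimal} if equality holds. By compactness and Carath\'eodory's theorem, the supremum defining $F_d(E)$ is attained. Since $\lambda>0$, the maximizing family consists of multiples of optimal polynomials and has mean exactly $E$. Hence there are optimal $f_\pm$ with $\nu(f_-)\le E\le\nu(f_+)$.

For an optimal $f$, write $\nu=\nu(f)$, $m_j=\sum_nn^j|a_n|^2$ and $s^2=m_2-\nu^2$. We claim that
\begin{equation}\label{moments}
\nu\le\frac8\lambda,\quad\frac{c\,\nu}\lambda\le s^2\le\frac{8\nu}\lambda,\quad m_3\le\frac{64\nu}{\lambda^2}.
\end{equation}
This is trivial if $\nu=0$, so let $\nu>0$. A dot will denote the derivative with respect to the phase. The derivative of $|f|^2$ is $2\Real[\bar f(\dot f-i\nu f)]$, so the total variation of $|f|^2$ is at most $4\pi s$. It follows that
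\begin{equation}\label{supnorm}
\max|f|^2\le1+2\pi s .
\end{equation}
The first variation of Eq.~(\ref{support}) vanishes at $f$. Taking it in the direction $-\ddot f$ and integrating by parts gives
\begin{equation}
\begin{aligned}
\lambda m_3+\Lambda m_2&=\int|\dot f|^2\ln|f|^2+2\int\frac{(\Real\bar f\dot f)^2}{|f|^2}\\
&\le m_2[\ln(1+2\pi s)+2].
\end{aligned}
\end{equation}
The integration by parts is valid because $f\ln|f|^2$ is absolutely continuous.

Put $x=\lambda m_3/m_2$. Since $m_3\ge m_2^{3/2}$, we have $\lambda s\le x$. Equation~(\ref{slope}) then gives $x\le\ln(1+2\pi x)+4$, whence $x\le8$. The upper bounds in Eq.~(\ref{moments}) follow from $\nu\le m_2/\nu\le m_3/m_2$.

For the lower bound on $s^2$, Eq.~(\ref{supnorm}) gives
\[
\ln(1+2\pi s)\ge S(f)=\Lambda+\lambda\nu .
\]
If $\lambda\le e^{-3}$, Eq.~(\ref{slope}) implies $s\ge c/\lambda$, which suffices because $\nu\le8/\lambda$. If $\lambda>e^{-3}$, use $s^2\ge\nu-\nu^2$ when $\nu\le1/2$, and $2\pi s\ge\lambda\nu$ otherwise. This proves Eq.~(\ref{moments}).

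In particular $E\le\nu(f_+)\le8/\lambda$. Together with $\lambda\le1$ and Eq.~(\ref{slope}), this gives
\begin{equation}\label{scale}
\mu/6\le\lambda N\le8\mu .
\end{equation}

\subsubsection{Projection onto a fixed number of excitations}
Split $k=k_1+k_2$ with $|k_1-k_2|\le1$. For $i=1,2$, let $g_i$ be a product of $k_i+1$ factors in distinct variables, each equal to $f_+$ or $f_-$. Let $g_{i,M}$ be its homogeneous part of degree $M$.

Define independent random variables $M_1,M_2$ by $p_i(M)=\Pr(M_i=M)=\|g_{i,M}\|^2$. Each $M_i$ is a sum of $k_i+1$ independent excitation numbers. Exchanging $f_-$ for $f_+$ changes its mean by at most $8/\lambda$. We can therefore bring the mean within $8/\lambda$ of $(k_i+1)E$, so that
\begin{equation}\label{mean}
\lambda\,|\Ex M_i-N/2|\le20 .
\end{equation}

When $p_i(M)>0$, normalize $g_{i,M}$ and set one variable equal to one. Call the result $u_{i,M}$. By homogeneity, the substitution does not change the distribution of the modulus. So $u_{i,M}$ is a normalized polynomial in $k_i$ variables, of total degree at most $M$ and of degree at most $d$ in each variable. Tensorizing Eq.~(\ref{support}) as in Eq.~(\ref{tensor}) shows that
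\begin{equation}
\delta_i(M)\equiv k_i\Lambda+\lambda M-S(u_{i,M})\ge0 .
\end{equation}

To bound the mean of $\delta_i$, fix $z$ on the torus. The polynomial $\zeta\mapsto g_i(\zeta z)$ has coefficients $g_{i,M}(z)$. By the number-phase relation and Gibbs' inequality, its value of $S$ is at most $-\sum_M|g_{i,M}(z)|^2\ln p_i(M)$. Integrating over $z$ and using subadditivity, we get
\begin{equation}
\begin{aligned}
S(g_i)&\le\Ent\Big(\sum_M|g_{i,M}|^2\Big)+\mathsf H(M_i)\\
&\le\Ex\,S(u_{i,M_i})+\mathsf H(M_i),
\end{aligned}
\end{equation}
where $\mathsf H$ is the Shannon entropy. All factors of $g_i$ are optimal, so $S(g_i)=(k_i+1)\Lambda+\lambda\Ex M_i$. Also $\mathsf H(M_i)\le1+\ln(1+\Ex M_i)$. Equations~(\ref{slope}), (\ref{scale}) and (\ref{mean}) now give
\begin{equation}\label{deficit}
\Ex\,\delta_i(M_i)\le\mathsf H(M_i)-\Lambda\le3+\ln(21+4\mu).
\end{equation}

\subsubsection{Matching the number of uses}
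It remains to choose the two degrees so that their sum is just below $N$. We use the Berry--Esseen theorem \cite{feller}. For a sum of independent variables with total variance $V$, it states that the distribution function differs from the matching Gaussian one by at most $CV^{-3/2}$ times the sum of the third absolute central moments.

Consider $\lambda M_1$, $\lambda M_2$ and $\lambda(M_1+M_2)$. By Eqs.~(\ref{moments}), (\ref{scale}) and (\ref{mean}), for large $\mu$ each has variance between $c\mu$ and $C\mu$. The third moments of its summands add up to at most $C\mu$. The Gaussian approximation thus has error at most $C/\sqrt\mu$ in all three cases.

Let $\mathcal A$ be the event
\begin{equation}
0\le\lambda(N-M_1-M_2)\le K .
\end{equation}
If $\sqrt\mu\ge K+40$, its Gaussian probability is at least $cK/\sqrt\mu$. We can therefore fix an absolute constant $K$ such that $\Pr(\mathcal A)\ge1/\sqrt\mu$ for all large $\mu$.

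Given $M_1$, the event confines $\lambda M_2$ to an interval of length $K$, and vice versa. Hence $\Pr(\mathcal A\,|\,M_i)\le C/\sqrt\mu$. Since $\delta_i\ge0$, it follows that
\begin{equation}
\Ex[\delta_i(M_i)\,|\,\mathcal A]\le C\,\Ex\,\delta_i(M_i).
\end{equation}
By Eq.~(\ref{deficit}), some pair $(M_1,M_2)$ in $\mathcal A$ has $\delta_1+\delta_2\le C\ln(1+\mu)$.

For this pair, $u=u_{1,M_1}u_{2,M_2}$ is a normalized polynomial in $k$ variables of total degree at most $N$, and
\begin{equation}
\begin{aligned}
S(u)&=k\Lambda+\lambda(M_1+M_2)-\delta_1-\delta_2\\
&\ge kF_d(E)-K-C\ln(1+\mu).
\end{aligned}
\end{equation}
Since $kF_d(E)\ge kF(E)-1/100$, Proposition~\ref{reduction} gives Eq.~(\ref{maineq}). \qed

\end{document}
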